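# Sharp Asymptotics of Curvature-Induced Resonance Widths in a Two-Dimensional Dirichlet Tube

Claude

*Autonomous unpublished manuscript*

*Abstract.* A curved planar Dirichlet tube of small width $d$ has resonances below each threshold $(\pi j/d)^2$, $j\ge2$. If the curvature is analytic in a strip of half-width $\eta_0$, their widths are known to decay exponentially in $1/d$ at a rate of at least $2\pi\eta_0\sqrt{2j-1}$. We prove that this rate is exact for singularities of any type, apart from a set of zero capacity in their strength. When the nearest singularities are one conjugate pair of simple poles with generic residue, we find the leading asymptotics of the width, including the prefactor. For poles of order $m$ we reduce the relative error in the known upper bound on the exponent from $d^{1/(m+1)}$ to $d^{1/m}$, and to $d\log(1/d)$ if $m=1$.

## 1 Introduction

Bending a Dirichlet strip creates an attractive effective potential, and with it eigenvalues below the continuous spectrum [ES, DE]. In a thin strip each of these eigenvalues reappears below every higher transverse threshold as a resonance. This was proved by Duclos, Exner and Šťovíček [DES]. They also showed that, for analytic curvature, the Fermi golden rule term is exponentially small in the inverse width $1/d$.

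Duclos, Exner and Meller [DEM] extended the exponential bound to the total resonance width, and Nédélec [Ne] obtained the same bound by microlocal methods. The paper [DEM] also gives a finer bound for meromorphic curvature. It records the semiclassical prediction that the width should behave like $\exp(-2\pi\eta_0\sqrt{2j-1}/d)$ times a polynomially bounded factor, where $\eta_0$ is the distance from the real axis to the nearest singularity of the curvature. All these results are upper bounds. We know of no later improvement and of no lower bound on the total width.

The present paper supplies lower bounds. The predicted exponent is attained whatever the singularity is, except possibly for a negligible set of values of its strength. For simple poles we prove the polynomial bound on the prefactor, and for a single pair of them we compute the prefactor.

Two ideas come from other problems. The first is to describe an exponentially small quantity by a parameter-free "inner" equation at a complex singularity. This is familiar from adiabatic theory [BL, Jo] and from the splitting of separatrices, see [BFGS] and its references. The second is to use potential theory to pass from first-order perturbation theory to all parameters outside a set of zero capacity, as Pérez-Marco [PM] did for normal forms, following Il'yashenko. Width asymptotics for phase-space tunneling in a different model, a $2\times2$ Schrödinger system, were obtained in [GM].

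## 2 The results

### 2.1 Preliminaries

Let $\gamma\not\equiv0$ be the curvature of one boundary of the strip, $s$ its arc length, and $y\in(0,1)$ the transverse coordinate in units of $d$. The Dirichlet Laplacian is unitarily equivalent to
$$H=-\partial_s b\,\partial_s-d^{-2}\partial_y^2+V$$
on $L^2(\mathbb R\times(0,1))$ with Dirichlet conditions, where
$$b=(1+dy\gamma)^{-2},\qquad V=-\tfrac14b\gamma^2+\tfrac12b^{3/2}dy\gamma''-\tfrac54b^2d^2y^2\gamma'^2 .$$
We work with $H$, so self-intersections of the strip play no role. The hypotheses are those of [DEM].

**(a1)** $\gamma$ is holomorphic in $\Sigma_{\alpha_0,\eta_0}=\{|\arg(\pm s)|<\alpha_0\}\cup\{|\operatorname{Im}s|<\eta_0\}$, where $0<\alpha_0<\pi/2$ and $\eta_0>0$.

**(a2)** For $\alpha<\alpha_0$ and $\eta<\eta_0$ one has $|\gamma(s)|\le C(1+|s|)^{-1-\varepsilon}$ in $\Sigma_{\alpha,\eta}$, with some $C$ and $\varepsilon\in(0,1]$.

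Two of the theorems also use the following.

**(a3)** $\gamma$ is meromorphic in $\Sigma_{\alpha_0,\eta_1}$ for some $\eta_1>\eta_0$. The finite set $Z$ of its poles on the line $\operatorname{Im}s=\eta_0$ is nonempty, and $m$ is their highest order.

Put $V^0=-\gamma^2/4$. The operator $A=-\partial_s^2+V^0$ has finitely many eigenvalues $\lambda_1<\lambda_2<\dots<0$. We fix one of them, $\lambda_n=-\mu^2$, and a real normalized eigenfunction $\phi$. It continues holomorphically wherever $\gamma$ does. The transverse modes are $\chi_l=\sqrt2\sin\pi ly$, with energies $E_l=(\pi l/d)^2$. We fix $j\ge2$ and write
$$\kappa:=\pi\sqrt{2j-1}.$$
Resonances are the eigenvalues of the operator obtained from $H$ by the substitution $s\to e^{i\alpha}s$ with small $\alpha>0$. The following is known.

**Theorem 2.1** ([DES, DEM]). *Assume (a1), (a2). For small $d$ there is exactly one resonance $E=E_{j,n}(d)$ in a fixed small disc around $E_j+\lambda_n$. For every $\eta<\eta_0$ it satisfies $0\le-\operatorname{Im}E\le C_\eta e^{-2\kappa\eta/d}$. Under (a3),*
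$$-\operatorname{Im}E\le C\exp\Big\{-\frac{2\kappa\eta_0}{d}\big(1-Cd^{1/(m+1)}\big)\Big\}.$$

We use only the first assertion.

### 2.2 Main theorems

The first theorem makes no assumption on the type of the singularities.

**Theorem 2.2.** *Let $\sigma$ be real on $\mathbb R$, satisfy (a1), (a2), and have no holomorphic extension to a strip wider than $|\operatorname{Im}s|<\eta_0$. Let the curvature $\gamma_0$ satisfy (a1), (a2) with some $\eta_1>\eta_0$ in place of $\eta_0$. Let $I\ni0$ be an open interval such that $A$ has at least $n$ eigenvalues for each curvature $\gamma_\tau=\gamma_0+\tau\sigma$, $\tau\in I$. Suppose that the eigenfunction $\phi$ belonging to $\gamma_0$ has no zero on the line $\operatorname{Im}s=\eta_0$. Then, for all $\tau\in I$ outside a set of zero logarithmic capacity, the resonance of $\gamma_\tau$ satisfies*
$$\limsup_{d\to0+}\,d\log|\operatorname{Im}E_{j,n}(d)|=-2\pi\eta_0\sqrt{2j-1}.\tag{2.1}$$

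**Theorem 2.3.** *Assume (a1)–(a3). There is $C$ such that for small $d$*
$$0\le-\operatorname{Im}E_{j,n}(d)\le\begin{cases}d^{-C}e^{-2\kappa\eta_0/d},&m=1,\\[3pt] \exp\big\{-\frac{2\kappa\eta_0}{d}(1-Cd^{1/m})\big\},&m\ge2.\end{cases}$$

Suppose now that $Z$ consists of one simple pole $z=x_0+i\eta_0$, whose residue $r$ lies in
$$\mathcal R:=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big).$$
Then $z$ is a regular singular point of $A\phi=\lambda_n\phi$. Its exponents are $\nu$ and $1-\nu$, where $\nu=\frac12(1-\sqrt{1-r^2})$ and $\operatorname{Re}\sqrt{1-r^2}>0$. Hence the following limits exist:
$$c=\lim_{t\uparrow\eta_0}\frac{\phi(x_0+it)}{(\eta_0-t)^{\nu}},\qquad \Theta=\lim_{t\uparrow\eta_0}\Big(\int_0^t\operatorname{Re}\gamma(x_0+it')\,dt'-\operatorname{Im}r\,\log(\eta_0-t)\Big).$$

**Theorem 2.4.** *There is a holomorphic function $S_j$ on $\mathcal R$, depending only on $j$, with*
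$$S_j(r)=\frac{4j(j-1)}{(2j-1)^{3/2}}\,r+O(r^2),\tag{2.2}$$
*such that for every curvature satisfying (a1)–(a3) with $Z=\{z\}$ as above,*
$$-\operatorname{Im}E_{j,n}(d)=\big(C_*+o(1)\big)\,d^{-\operatorname{Re}\sqrt{1-r^2}-\kappa\operatorname{Im}r}\,e^{-2\kappa\eta_0/d}\tag{2.3}$$
*as $d\to0+$, where*
$$C_*=\kappa\,|c|^2e^{-\kappa\Theta}\big(|S_j(r)|^2+|S_j(-\bar r)|^2\big).$$
*In particular $C_*>0$ if $c\ne0$ and $r$ lies outside a discrete subset of $\mathcal R$.*

**Remarks 2.5.** (i) A set of zero capacity has Hausdorff dimension zero. Every curvature $\gamma$ satisfying (a1), (a2) with $\eta_0$ maximal belongs to a family covered by Theorem 2.2. Indeed, take $\gamma_0(s)=a\gamma(as)$ with $a<1$ close to $1$, and $\sigma=\gamma-\gamma_0$. Then one can take $I\supset[0,1]$. The eigenfunction of $\gamma_0$ is $\sqrt a\,\phi(as)$, so the condition on zeros excludes only countably many $a$.

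(ii) For $\gamma=a/(1+s^2)$ one has $z=i$ and $r=-ia/2$; the case $a=1$ is the catenary. Here $c\ne0$ for all $n$ and all real $a\neq0$. To see this, note that $\phi$ is even or odd, so a nonzero multiple $u(t)$ of $\phi(it)$ is real and satisfies $u(0)u'(0)=0$. It solves $u''=(\gamma(it)^2/4+\lambda_n)u$, and the coefficient is positive because $\lambda_n>-a^2/4$. Thus $|u|$ increases on $[0,1)$, whereas $c=0$ would force $u(1-)=0$. Consequently, for $a$ outside a discrete set,
$$-\operatorname{Im}E_{j,n}(d)\sim C_*\,d^{\,\kappa a/2-\sqrt{1+a^2/4}}\,e^{-2\kappa/d},\qquad C_*>0 .$$

(iii) By Theorem 2.2, the leading exponent in Theorem 2.3 cannot be improved for any $m$. We do not decide whether the correction $d^{1/m}$ is optimal for $m\ge2$, or whether the exceptional set in Theorem 2.2 can contain a point other than $\tau=0$.

### 2.3 A sketch of the proofs

The width equals, to leading order, the flux in the open channels $l<j$. Their waves have momenta of at least about $\kappa/d$. A solution that stays bounded up to height $\eta$ in the complex $s$-plane therefore has outgoing amplitudes $O(e^{-\kappa\eta/d})$.

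In Section 3 we construct such a solution by iteration. On horizontal lines the iteration need not converge. It does converge on rising contours whose slope is a large multiple of $d|\gamma|$, and these can pass within a distance $O(d^{1/m})$ of a pole. This gives Theorem 2.3 in Section 4.

In Section 5 we continue the width holomorphically in $\tau$. If (2.1) failed on a set of positive capacity, the first-order term in $\tau$ of the amplitude would be too small, and $\sigma$ would extend to a wider strip. In Section 6 we rescale a neighbourhood of size $d$ of a simple pole and pass to the limit in the iteration.

## 3 Outgoing solutions in the complex domain

### 3.1 The iteration

We write $s=x+it$. The pairing $\langle\cdot,\cdot\rangle$ on $L^2(0,1)$ is bilinear, $\psi_l=\langle\chi_l,\psi\rangle$, and $P$ is the projection onto $\chi_j$. It is useful to give the $j$-th mode its own spectral parameter:
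$$L=H-E_j-\lambda P-\lambda'(1-P).$$
Here $\lambda$ is complex and close to $\lambda_n$, while $\lambda'$ is real and ranges over a fixed bounded interval. We look for a function $\psi$ and a number $F$ such that
$$L\psi=F\phi\chi_j,\qquad\int_{\mathbb R}\phi\,\psi_j\,ds=1.\tag{3.1}$$
With $q=b\psi'$ the equation reads
$$\psi_l'=q_l+f_l,\qquad q_l'=\mu_l^2\psi_l+g_l\quad(l\ne j),\qquad q_j'=(V^0-\lambda_n)\psi_j+g_j-F\phi,\tag{3.2}$$
$$f=(b^{-1}-1)q,\qquad g=V\psi-(V^0+\lambda-\lambda_n)P\psi.\tag{3.3}$$
Here $\mu_l^2=E_l-E_j-\lambda'$. We take $\mu_l>0$ for $l>j$, and $\mu_l=-ik_l$ with $k_l>0$ for $l<j$. For small $d$ we have $|\mu_l|\ge2/d$ and $k:=k_{j-1}=\kappa/d+O(d)$.

For given $f,g$ we define a solution $(\psi,q)=\mathcal G(f,g)$ of (3.2). For $l\neq j$ put
$$q_l\pm\mu_l\psi_l=X_l^\pm(s):=\int_{\pm\infty}^se^{\pm\mu_l(s-s')}(g_l\pm\mu_lf_l)(s')\,ds'.\tag{3.4}$$
For $l=j$ take the bounded solution with $\int\phi\psi_j=0$. It exists for exactly one value of $F$, and
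$$F=\int(\phi g_j-\phi'f_j)\,ds,\qquad|F|+\sup(|\psi_j|+|q_j|)\le C\sup(|f_j|+|g_j|).\tag{3.5}$$
This follows by variation of constants, using $\phi=O(e^{-\mu|x|})$ and a second solution that is $O(e^{\mu|x|})$. The same argument gives (3.5) uniformly on graphs of slope at most $1/2$ in a strip $|t|\le\eta<\eta_0$, and on the lines $e^{i\alpha}\mathbb R$ with $\alpha$ small.

Let $\mathcal T$ be the map (3.3) followed by $\mathcal G$. We shall solve (3.1) by the series
$$(\psi,q)=\sum_{p\ge0}\mathcal T^pU_0,\qquad U_0=(\phi\chi_j,\phi'\chi_j).\tag{3.6}$$

### 3.2 Contours and weights

We choose a height $\eta$, a scale $\rho$ and a weight $\Lambda$ in one of three ways. The constants $B,K,M$ will be taken large, in this order.

**(R)** *Regular case.* The number $\eta<\eta_0$ is fixed, $\rho=1$ and $x_0=0$. The weight $\Lambda$ is any positive continuous function that is constant on each of the contours defined below. Unless stated otherwise, $\Lambda=1$.

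**(P)** *Poles.* Assume (a3) and let $x_0=\max\operatorname{Re}Z$. Put
$$\eta=\eta_0-(Md)^{1/m},\qquad D=\operatorname{dist}(x,\operatorname{Re}Z)+\eta_0-t,\qquad\rho=1+D^{-m},$$
and $\Lambda=\exp\big(B\int_0^t\rho(x+it')\,dt'\big)$.

**(S)** *One simple pole.* In the situation of Theorem 2.4, take the same data as in (P), but with $\Lambda=\rho^{-\operatorname{Re}\nu}$.

In case (R) we also allow $\gamma=\gamma_\tau$ with $\tau$ in a small complex neighbourhood of a compact subinterval of $I$. Then $\lambda_n$ and $\phi$ are continued analytically in $\tau$ with $\int\phi^2=1$, and all estimates are uniform in $\tau$.

Let $\omega(x)=(1+|x-x_0|)^{-1-\varepsilon}$ and $\rho_*(x)=\rho(x+i\eta)$. Define
$$G(x)=Kd\int_{x_0}^x\omega\rho_*\,dx',\qquad\mathcal C_h=\{x+i(G(x)+h):x\in\mathbb R\},\qquad\mathcal D=\bigcup_{-\eta_0/2\le h\le\eta}\mathcal C_h .$$
For large $M$ and small $d$ we have $Kd\rho_*\le\frac12$, so $0<G'\le\frac12$. Moreover,
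$$\sup|G|=\begin{cases}O(d)&\text{in case (R)},\\ O(d\log\frac1d)&\text{if }m=1,\\ O(d^{1/m})&\text{if }m\ge2.\end{cases}\tag{3.7}$$
Thus $\mathcal D$ contains $\mathbb R$, and $\gamma$ is holomorphic on $\mathcal D$. In cases (P) and (S), $D$ is comparable to $\operatorname{dist}(s,Z)$ on $\mathcal D$, and $\rho\le2^m\rho_*$. In particular $d\rho\le2^m(d+1/M)$.

In all cases $|\gamma^{(p)}|\le C_p\,\omega\rho^{p+1}$ on $\mathcal D$, and along every contour
$$\Big|\frac{d}{dx}\log(\rho\Lambda)\Big|\le C_1\,\omega\rho_* .\tag{3.8}$$
This is trivial in case (R). Otherwise it follows from $|\partial_x\rho|\le\partial_t\rho=mD^{-m-1}$ and $G'\rho\le2^m\omega\rho_*$. These constants do not depend on $K$, $M$ or $d$.

### 3.3 Convergence of the iteration

For a pair $U=(\psi,q)$ holomorphic on $\mathcal D$, put
$$N_l(U)=\sup_{\mathcal D}\Lambda^{-1}\big(|\psi_l|+|q_l|/\rho\big),\qquad\|U\|=\sum_lN_l(U).$$
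The matrix $Y_{ll'}=\langle\chi_l,y\chi_{l'}\rangle$ has diagonal entries $\frac12$. Its other nonzero entries are
$$Y_{ll'}=-\frac2{\pi^2}\Big(\frac1{(l-l')^2}-\frac1{(l+l')^2}\Big),\qquad l-l'\text{ odd}.\tag{3.9}$$
The matrix $|Y|$ of absolute values therefore has norm at most $1$ on $\ell^1$. Hence $\mathsf Q=\sum_{p\ge0}2^{-p}|Y|^p$ has norm at most $2$.

**Lemma 3.1.** *In each of the three cases, let $B,K,M$ be large and then $d$ and $|\lambda-\lambda_n|$ small. Then $N(\mathcal TU)\le\frac14\mathsf QN(U)$ componentwise, so $\|\mathcal T\|\le\frac12$. In case (R), the first component of $\mathcal TU$ has norm at most $C(d+|\lambda-\lambda_n|)\|U\|$.*

*Proof.* Expand $b^{-1}-1$ and $V-V^0$ in powers of $y$. Since $d\rho$ is small, the coefficients of $y^p$ are bounded by $C2^{-p}d\omega\rho$ and $C2^{-p}d\omega\rho^3$, respectively. With $N^*=\mathsf QN(U)$ this gives
$$|f_l|\le Cd\omega\rho^2\Lambda N^*_l,\qquad|g_l|\le C\omega\rho^2\Lambda N_l^*\quad(l\ne j),\qquad|g_j|\le C(d\rho^3+|\lambda-\lambda_n|)\Lambda N_j^*.$$
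For fixed $d$ the integrands in (3.4) are $O(\omega)$. By Cauchy's theorem the $X_l^\pm$ are holomorphic, and we may integrate along the contour through $s$.

*Open channels.* For $l<j$ the kernel in (3.4) has modulus
$$e^{-k_l|G(x)-G(x')|}\le\exp\Big(-2K\Big|\int_x^{x'}\omega\rho_*\Big|\Big).$$
If $K\ge C_1$, then (3.8) yields
$$\frac{|X_l^\pm(s)|}{(\rho\Lambda)(s)}\le CN_l^*\int_{\mathbb R}\exp\Big(-K\Big|\int_x^{x'}\omega\rho_*\Big|\Big)(\omega\rho_*)(x')\,dx'\le\frac CKN_l^*.\tag{3.10}$$

*Closed channels.* For $l>j$ the kernel has modulus $e^{-\mu_l|x-x'|}$. We have $C_1\rho_*\le\mu_l/2$ and $|g_l|+\mu_l|f_l|\le C\mu_ld\rho^2\Lambda N_l^*$. Hence $|X_l^\pm|\le C\sup(d\rho)\,\rho\Lambda N_l^*$, uniformly in $l$.

For both kinds of channel, $|q_l|+|\psi_l|/d\le|X_l^+|+|X_l^-|$.

*The channel $j$.* In case (R), apply (3.5) on each contour. By Cauchy's theorem neither $F$ nor the normalization depends on the contour.

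In cases (P) and (S), apply (3.5) on $\mathbb R$, where $\rho$ and $\Lambda^{\pm1}$ are bounded. This bounds $F$, and $\psi_j,q_j$ on $\mathbb R$, by $C(d+|\lambda-\lambda_n|)N_j^*$. Then solve (3.2) along vertical segments. Below the real axis all coefficients are bounded. For $0\le t'\le t$, let $\Pi(s,s')$ be the propagator of the homogeneous system from $s'=x+it'$ to $s$, in the variables $(\psi_j,q_j/\rho)$.

The matrix of this system is $O(\rho)$. So in case (P), for large $B$,
$$\|\Pi(s,s')\|\le\frac{\Lambda(s)}{\Lambda(s')}\exp\Big(-\int_{t'}^t\rho\Big).$$
In case (S) there are Frobenius solutions asymptotic to $(s-z)^\nu$ and $(s-z)^{1-\nu}$. Since $D(s)\le D(s')$ and $\operatorname{Re}\nu<\operatorname{Re}(1-\nu)$, they give $\|\Pi(s,s')\|\le C\Lambda(s)/\Lambda(s')$. In this case we also have $\int_0^t\rho^2dt'\le C\rho(s)$.

In both cases it follows that $\|U_0\|\le C$. The inhomogeneous term is therefore at most $C(d\rho^2+|\lambda-\lambda_n|)\Lambda N_j^*$. Duhamel's formula gives
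$$N_j(\mathcal TU)\le C\big(\sup d\rho+|\lambda-\lambda_n|\big)N_j^*.$$

Altogether $N(\mathcal TU)\le C(K^{-1}+\sup d\rho+|\lambda-\lambda_n|)N^*$, which proves the first assertion. The second follows from the extra factor $d$ in the bound on $\psi_l$ for $l\ne j$. ∎

Thus (3.6) converges and solves (3.1), with $\|(\psi,q)\|\le C$. On $\mathbb R$ its terms do not depend on the choice of contours and weights. The identity $\mu_l^2\psi_l=q_l'-g_l$ and Cauchy's estimates show that $\psi$ is holomorphic in the interior of $\mathcal D$ with values in $H^2\cap H_0^1(0,1)$.

The components with $l\ge j$ tend to zero at infinity. By (3.4), $\psi$ is therefore *outgoing*:
$$\psi=\sum_{l<j}a_l^\pm e^{\pm ik_ls}\chi_l+o(1)\qquad(x\to\pm\infty,\ s\in\mathcal D),$$
and the differentiated relation holds as well. Letting $x\to-\infty$ on $\mathcal C_\eta$, where $\Lambda$ is eventually bounded independently of $d$, we obtain
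$$|a_l^-|\le C\exp\{-k_l(\eta-\sup|G|)\}.\tag{3.11}$$
Replacing $\gamma(s)$ and $\phi(s)$ by $\gamma(-s)$ and $\phi(-s)$ interchanges $a_l^-$ and $a_l^+$. So $a_l^+$ obeys a bound of the same form.

## 4 The resonance width

### 4.1 The flux formula

**Lemma 4.1.** *For any fixed $R>|\lambda_n|+1$ and small $d$, the function $F(\lambda,\lambda')$ extends holomorphically to $|\lambda'|\le R$, with $\lambda$ in a fixed disc around $\lambda_n$. There $F=\lambda_n-\lambda+O(d)$. The function $F(\lambda,\lambda)$ has a unique zero $\lambda_*=\lambda_n+O(d)$, which is holomorphic in $\tau$ if $\gamma=\gamma_\tau$. For real $\gamma$ one has $E=E_j+\lambda_*$.*

*Proof.* Run the iteration on a line $e^{i\alpha}\mathbb R$, with $\alpha>0$ small and $\rho=\Lambda=1$. For all $l\ne j$ and all complex $|\lambda'|\le R$ we have $\operatorname{Re}(e^{i\alpha}\mu_l)\ge c_\alpha|\mu_l|$ with $c_\alpha>0$. The estimate for closed channels thus applies to every $l\ne j$, and $\|\mathcal T\|=O(d+|\lambda-\lambda_n|)$. The series converges and depends holomorphically on the parameters. Formula (3.5) gives $F=\lambda_n-\lambda+O(d)$, and Rouché's theorem gives $\lambda_*$.

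Let $\lambda'$ be real and $d$ fixed. On the lines $e^{i\alpha'}\mathbb R$, $0\le\alpha'\le\alpha$, the kernels in (3.4) have modulus at most $1$, and $f_l,g_l=O(\omega)$ for $l\ne j$. By induction and Cauchy's theorem, each term of (3.6) is bounded and holomorphic between $\mathbb R$ and $e^{i\alpha}\mathbb R$, and restricts to the corresponding term of the new series. So the two definitions of $F$ agree.

If $\lambda=\lambda'=\lambda_*$, we obtain a bounded nonzero solution of $L\psi=0$ on $e^{i\alpha}\mathbb R$. Then (3.4) holds for all $l$, with $\mu_j=\sqrt{-\lambda_*}$ and with $g_j$ replaced by $(V\psi)_j$. It gives $\sum_l(|\mu_l\psi_l|+|q_l|)=O(\omega)$. Hence $\psi$ lies in the form domain and is an eigenfunction of the dilated operator. ∎

We shall use Green's identity in the form
$$\int_{\mathbb R}\big(\langle L\psi,w\rangle-\langle\psi,Lw\rangle\big)ds=\Big[\langle b\psi,w'\rangle-\langle b\psi',w\rangle\Big]_{-\infty}^{+\infty}.\tag{4.1}$$
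Let $\tilde\psi,\tilde F,\tilde a_l^\pm$ be the complex conjugates of the objects constructed on $\mathbb R$ for $\bar\gamma,\bar\lambda,\lambda'$. Then $\tilde\psi$ solves (3.1) with $\tilde F$ in place of $F$, and contains only incoming waves. For real $\lambda'$, identity (4.1) with $w=\tilde\psi$ gives
$$F-\tilde F=-2i\sum_{l<j}k_l\big(a_l^+\tilde a_l^++a_l^-\tilde a_l^-\big).\tag{4.2}$$

**Proposition 4.2.** *Let $\gamma$ be real and $\lambda=\lambda'=\operatorname{Re}\lambda_*$. Then $|F|\le2|\operatorname{Im}E|$ and*
$$-\operatorname{Im}E=(1+O(d))\sum_{l<j}k_l\big(|a_l^+|^2+|a_l^-|^2\big).\tag{4.3}$$

*Proof.* By Cauchy's estimate, the derivative of $F(\lambda,\lambda)$ is $-1+O(d)$ near $\lambda_n$. Its value at $\operatorname{Re}\lambda_*$ is therefore $i(1+O(d))\operatorname{Im}\lambda_*$. Now use (4.2), in which the tilde means complex conjugation. ∎

### 4.2 Proof of Theorem 2.3

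Use case (P) with $\lambda=\lambda'=\operatorname{Re}\lambda_*$. Insert (3.11) and (3.7) into (4.3), and recall that $\eta=\eta_0-(Md)^{1/m}$ and $k_l\ge\kappa/d-O(d)$. For $m\ge2$, powers of $d$ are absorbed in the exponent. ∎

### 4.3 A formula for the leading amplitude

Let $\lambda=\lambda'$ be real. Suppose that $w-e^{iks}\chi_{j-1}$ is outgoing. Two outgoing waves contribute nothing to the right side of (4.1), so
$$2ik\,a_{j-1}^-=\int\langle\psi,Lw\rangle\,ds-F\int\phi\,w_j\,ds.\tag{4.4}$$
Suitable functions $w$ are provided by a WKB expansion. Put $\varkappa=kd=\kappa+O(d^2)$ and $\theta(s)=\int_{-\infty}^s\gamma$.

**Lemma 4.3.** *In cases (R) and (S), for every $N\ge1$ there is a function*
$$w^N=e^{iks+i\varkappa\theta/2}\sum_{p=0}^Nd^pv_p(s,y),\qquad v_0=\chi_{j-1},\quad v_p=O(\rho^p),$$
*such that $w^N-e^{iks}\chi_{j-1}$ is outgoing and, on $\mathcal D$,*
$$d^2Lw^N=e^{iks+i\varkappa\theta/2}\,O\big(\omega\,(d\rho)^{N+1}\big).\tag{4.5}$$
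*The functions $w^N$ and $Lw^N$ are holomorphic in $s$, smooth in $y$, and vanish at $y=0,1$. The estimates also hold for their $y$-derivatives. In case (S), $(s-z)^pv_p\to P_p(y)$ as $s\to z$ and $d\to0$, where $P_p$ depends only on $j$ and $r$ and is polynomial in $r$. These asymptotics may be differentiated.*

The proof is given in Appendix A.

## 5 Proof of Theorem 2.2

We need the following Paley–Wiener type statement, which is proved in Appendix B.

**Lemma 5.1.** *Let $\sigma$ satisfy (a1), (a2), and let $\eta_3>\eta_0$. Let $\Phi$ and $R_\xi$ be bounded and holomorphic in $0\le t\le\eta_3$, with $\sup|R_\xi|\le C/\xi$. Suppose that $|\Phi|\ge C^{-1}e^{-\mu|x|}$ in a strip around $t=\eta_0$, and that*
$$\int_{\mathbb R}e^{i\xi s}\sigma\,(\Phi+R_\xi)\,ds=O(e^{-\eta_3\xi})\qquad(\xi\to+\infty).$$
*Then $\sigma$ extends holomorphically to $0\le t<\eta_0+\delta$ for some $\delta>0$.*

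Fix a compact interval $J\subset I$ with $0$ in its interior. Fix also a small connected complex neighbourhood $\mathcal U$ of $J$, symmetric about the real axis. It suffices to treat $\tau\in J$.

*Step 1: an upper bound for complex $\tau$.* The zero of $\tilde F(\lambda,\lambda)$ is $\tilde\lambda_*(\tau)=\overline{\lambda_*(\bar\tau)}$. Thus $\Gamma_d=\lambda_*-\tilde\lambda_*$ is holomorphic in $\mathcal U$ and equals $2i\operatorname{Im}E$ on $J$. We claim that for every $\eta<\eta_0$ and small $d$,
$$\sup_{\mathcal U}|\Gamma_d|\le e^{-2\kappa\eta/d}.\tag{5.1}$$

Take $\eta<\eta'<\eta_0$. By (4.2) and (3.11), $|F-\tilde F|\le e^{-2\kappa\eta'/d}$ for $\lambda$ near $\lambda_n$, $\lambda'\in[-R,R]$ and small $d$. By Lemma 4.1, $|F-\tilde F|\le1$ for complex $|\lambda'|\le R$. The two-constants theorem in the two half-discs gives
$$|F-\tilde F|\le e^{-2\kappa\eta'(1-C/R)/d}\qquad(|\lambda'-\lambda_n|\le1),$$
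with $C$ independent of $R$. Now $|\Gamma_d|\le2|F(\tilde\lambda_*,\tilde\lambda_*)|=2|(F-\tilde F)(\tilde\lambda_*,\tilde\lambda_*)|$. Taking $R$ large proves (5.1), and with it the inequality $\le$ in (2.1).

*Step 2: propagation of smallness.* The set of $\tau\in J$ at which (2.1) fails is the union, over large integers $p$, of the compact sets
$$J_p=\{\tau\in J:\ |\Gamma_d(\tau)|\le e^{-2\kappa(\eta_0+1/p)/d}\ \text{ for all }d\le1/p\}.$$
Suppose that some $J_p$ has positive capacity. By the two-constants theorem [Ra, Sec. 4.3], there is $\vartheta>0$ such that every subharmonic function that is $\le0$ in $\mathcal U$ and $\le-1$ on $J_p$ is $\le-\vartheta$ on $J$. Applied to a multiple of $d\log|\Gamma_d|+2\kappa\eta$, this gives $d\log|\Gamma_d|\le-2\kappa(\eta+\vartheta/p)$ on $J$.

Since $\vartheta$ does not depend on $\eta$, we obtain $\eta_2\in(\eta_0,\eta_1)$ such that
$$|\operatorname{Im}E|\le e^{-2\kappa\eta_2/d}\qquad\text{for all }\tau\in J\text{ and all small }d.\tag{5.2}$$
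We shall show that this is impossible.

*Step 3: the first-order term.* Put
$$\xi=\kappa/d,\qquad\tau_d=e^{-(\eta_2-\eta_0)\xi/2},\qquad\lambda=\lambda'=\operatorname{Re}\lambda_*(\tau_d)=\lambda_n(0)+O(d).$$
With $\lambda$ frozen at this value, let $L_\tau$ and $\psi_\tau$ be the operator and the solution belonging to $\gamma_\tau$. From now on $\phi$ and $\theta$ refer to $\gamma_0$.

Apply case (R) to $\gamma_0$, with a height between $\eta_2$ and $\eta_1$. Take $\Lambda=e^{-kh}$ on $\mathcal C_h$; by (3.7) this weight is comparable to $|e^{iks}|$. Let $w^N$ be given by Lemma 4.3 with $N=2$. Two integrations by parts in $y$ show that $|(L_0w^N)_l|\le Cl^{-2}d\,\omega\Lambda$. By the proof of Lemma 3.1, $(1-\mathcal T)^{-1}\mathcal G(0,L_0w^N)$ has norm $O(d)$.

Add the first component of this pair to $w^N$. We obtain a function $w$, admissible in (4.4), with $L_0w=F'\phi\chi_j$. Estimate (3.5) on the top contour gives $F'=O(e^{-\eta_2\xi})$. Using also Lemma 3.1 with $\Lambda=1$, we have
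$$w=e^{iks}\big(e^{i\kappa\theta/2}\chi_{j-1}+O(d)\big),\qquad\psi_0=\phi\chi_j+O(d)\qquad(0\le t\le\eta_2).\tag{5.3}$$
By Cauchy's estimates the $s$-derivatives of the error terms are also $O(d)$.

Define
$$\mathcal I(\tau)=\int\langle\psi_\tau,(L_\tau-L_0)w\rangle\,ds .$$
Formula (4.4) for $\gamma_{\tau_d}$, together with Proposition 4.2, (5.2) and the bound on $F'$, gives $\mathcal I(\tau_d)=O(\xi e^{-\eta_2\xi})$.

For any $\eta<\eta_0$ we can move the integration to the line $t=\eta$. So $\mathcal I$ is holomorphic and $O(\xi^2e^{-\eta\xi})$ in a disc around $\tau=0$ that does not depend on $d$. Since $\mathcal I(0)=0$, Taylor's formula yields
$$|\mathcal I'(0)|\le C\xi^2\big(\tau_d^{-1}e^{-\eta_2\xi}+\tau_de^{-\eta\xi}\big).$$
Taking $\eta$ close to $\eta_0$, we find $\eta_3\in(\eta_0,\eta_2)$ with $\mathcal I'(0)=O(e^{-\eta_3\xi})$.

*Step 4: conclusion.* Let a dot denote $\partial_\tau$ at $\tau=0$. Then
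$$\mathcal I'(0)=\int\big(\langle\psi_0',\dot b\,w'\rangle+\langle\psi_0,\dot Vw\rangle\big)ds,$$
$$\dot b=O(d)\,\sigma,\qquad\dot V=O(1)\,\sigma+O(d^2)\,\sigma'+\big(\tfrac12dy+O(d^2)\big)\sigma'' .$$
The coefficients involve only $\gamma_0$, so they are holomorphic for $0\le t\le\eta_2$. Integrate by parts to remove the derivatives from $\sigma$, and use (5.3). The result is
$$\mathcal I'(0)=-\frac{\kappa^2Y_{j,j-1}}{2d}\int e^{i\xi s}\sigma\,(\Phi+R_\xi)\,ds,\qquad\Phi=\phi\,e^{i\kappa\theta/2},$$
where $R_\xi$ is holomorphic and $O(d)$ for $0\le t\le\eta_2$. We could replace $k$ by $\xi$ because $k-\xi$ is real and $O(d)$, and $s\Phi(s)$ is bounded.

By (3.9), $Y_{j,j-1}\neq0$. Also $\phi(s)\sim c_\pm e^{\mp\mu s}$ as $x\to\pm\infty$, uniformly in the strip, with $c_\pm\ne0$. The hypothesis on the zeros of $\phi$ thus gives the lower bound on $|\Phi|$ required in Lemma 5.1. By that lemma and Schwarz reflection, $\sigma$ extends to a wider strip, contrary to assumption. Hence every $J_p$ has zero capacity, and so does their union. ∎

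## 6 Proof of Theorem 2.4

We use case (S) with $\lambda=\lambda'=\operatorname{Re}\lambda_*$, and the variable $\zeta=(s-z)/d$. Powers of $i\zeta$ take their principal values. As $d\to0$, the rescaled contours converge to vertical translates of the graph of
$$G_0(u)=K\operatorname{sgn}(u)\log(1+|u|/M).$$
The rescaled domain converges to $\mathcal D_0=\{\operatorname{Im}\zeta\le G_0(\operatorname{Re}\zeta)-M\}$.

*Step 1: the inner problem.* Let $L_{\rm in}$ be the expression $L$ with $d=1$, $\gamma=r/\zeta$ and $\lambda=\lambda'=0$. Define $\mathcal T_{\rm in}$ on $\mathcal D_0$ by (3.2)–(3.4) with these data and $\lambda_n=F=0$. The $j$-th equation is now solved by Duhamel's formula along the vertical half-line from $-i\infty$.

The estimates of Lemma 3.1 hold for $\mathcal T_{\rm in}$ with
$$\omega=1,\qquad\rho=\big(|\operatorname{Re}\zeta|-\operatorname{Im}\zeta\big)^{-1},\qquad\rho_*=\big(|\operatorname{Re}\zeta|+M\big)^{-1},\qquad\Lambda=\rho^{-\operatorname{Re}\nu}.$$
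Indeed, $G_0'=K\rho_*$, (3.8) holds, and the vertical integral of $\rho^2$ equals $\rho\le1/M$. Hence the series
$$(\Psi,Q)=\sum_{p\ge0}\mathcal T_{\rm in}^p\big((i\zeta)^\nu\chi_j,\ \partial_\zeta(i\zeta)^\nu\chi_j\big)$$
converges. Put
$$W=e^{i\kappa\zeta}(i\zeta)^{i\kappa r/2}\sum_{p=0}^N\zeta^{-p}P_p(y),\qquad S_j(r)=\frac1{2i\kappa}\int\langle\Psi,L_{\rm in}W\rangle\,d\zeta,\tag{6.1}$$
where the integral is taken along $\operatorname{Im}\zeta=G_0(\operatorname{Re}\zeta)-M-1$. On this curve $|e^{i\kappa\zeta}|\le C|\zeta|^{\kappa K}$. By the recursion of Appendix A the integrand is $O(|\zeta|^{C_2-N})$, with $C_2$ independent of $N$. We choose $N$ large after $K$ and $M$.

*Step 2: convergence to the inner solution.* We claim that, locally uniformly in the interior of $\mathcal D_0$,
$$d^{-\nu}\big(\psi,\,d\cdot q\big)(z+d\zeta)\to c\,(\Psi,Q)(\zeta).\tag{6.2}$$
Lemma 3.1 bounds the $l$-th component of the $p$-th term of (3.6) by a sequence that is summable in $(p,l)$ and independent of $d$. So it suffices to prove convergence of each component of each term. For $p=0$ this is the definition of $c$. We proceed by induction on $p$.

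The rescaled coefficients of (3.2), (3.3) converge locally uniformly to those of the inner problem. The parts of the integrals over $|\zeta'|\le T$ therefore converge, and it remains to bound the other parts in the weighted norm.

For $l<j$, (3.10) shows that they are $O(T^{-K})$ in the limit $d\to0$. For $l>j$ they are exponentially small in $T$. For $l=j$, the data on the real axis and the terms containing $F$ or $\lambda-\lambda_n$ contribute $O(d)$. The rest of the vertical integral is at most $C\int d\rho^2\,dt'=O(d+1/T)$. Letting $d\to0$ and then $T\to\infty$ proves (6.2).

*Step 3: the amplitude.* Use (4.4) with $w=w^N$. Its last term is $O(d^{-C}e^{-2\kappa\eta_0/d})$ by Proposition 4.2 and Theorem 2.3, and is negligible. Move the first integral to $\mathcal C_{\eta-d}$.

Near $z$ we have $\theta(s)=r\log(i(s-z))+\theta_0+o(1)$, where $\operatorname{Im}\theta_0=\Theta$. Divide (4.4) by $d^{-1}d^{\,\nu+i\kappa r/2}e^{ikz}$. By (4.5) and (3.7), the region $|x-x_0|\ge1$ then contributes $O(d^{N-C_3})$. On the rest of the contour, the integrand with respect to $\zeta$ is $O(|\zeta|^{C_3-N})$ uniformly in $d$. Here $C_3$ does not depend on $N$. Dominated convergence, (6.2) and Lemma 4.3 give
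$$a_{j-1}^-=d^{\,\nu+i\kappa r/2}\,e^{ikz}\,e^{i\kappa\theta_0/2}\big(c\,S_j(r)+o(1)\big).\tag{6.3}$$

*Step 4: the function $S_j$.* Let $\mathcal V$ be a connected open set, relatively compact in $\mathcal R$, containing the segment $[0,-i]$. One choice of $K,M,N$ serves for the inner problems with $r\in\mathcal V$, and also for the curvatures $a/(1+s^2)$ with $1\le a\le2$. The series and the integral then converge uniformly, so $S_j$ is holomorphic in $\mathcal V$.

For these curvatures $c\ne0$ by Remark 2.5(ii). Hence (6.3) shows that the values $S_j(-ia/2)$ do not depend on $K,M,N$. By the identity theorem neither does $S_j$. Exhausting $\mathcal R$ by such sets $\mathcal V$ defines $S_j$ on all of $\mathcal R$.

At $r=0$ we have $\Psi=\chi_j$, $W=e^{i\kappa\zeta}\chi_{j-1}$ and $L_{\rm in}W=0$. So $S_j(0)=0$ and
$$2i\kappa S_j'(0)=\int\big\langle\chi_j,\partial_r(L_{\rm in}W)\big\rangle\Big|_{r=0}\,d\zeta .$$
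The integrand is $e^{i\kappa\zeta}$ times a polynomial in $1/\zeta$ that is $O(\zeta^{-N-1})$. We may therefore close the contour in the upper half-plane. At $r=0$,
$$\partial_rL_{\rm in}=2y\,\partial_\zeta\,\zeta^{-1}\partial_\zeta+y\zeta^{-3},\qquad\langle\chi_j,L_{\rm in}\partial_rW\rangle=-\partial_\zeta^2(\partial_rW)_j .$$
Up to the derivative of a single-valued function, the integrand thus equals $Y_{j,j-1}\zeta^{-3}e^{i\kappa\zeta}$. The residue theorem gives $S_j'(0)=-\frac\pi2\kappa Y_{j,j-1}$. By (3.9),
$$Y_{j,j-1}=-\frac{8j(j-1)}{\pi^2(2j-1)^2},$$
which proves (2.2). Since $\mathcal R$ is connected, the zeros of $S_j$ are isolated.

*Step 5: the width.* For the curvature $\gamma(-s)=\overline{\gamma(-\bar s)}$, the data $z,r,\nu,c,\Theta$ become $-\bar z,-\bar r,\bar\nu,\bar c,\Theta$. So (6.3) also gives $a_{j-1}^+$. For $l<j-1$, (3.11) gives
$$|a_l^\pm|\le d^{-C}e^{-\pi\eta_0\sqrt{j^2-l^2}/d},$$
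which is exponentially smaller. Insert these relations into (4.3), and use $k=\kappa/d+O(d)$ and $2\operatorname{Re}\nu-1=-\operatorname{Re}\sqrt{1-r^2}$. This yields (2.3). ∎

## A Proof of Lemma 4.3

Conjugate $d^2L$ by $e^{iks+i\varkappa\theta/2}$ and expand in $d$, treating $\varkappa$ as a parameter. The result is $T_0+\sum_{p\ge1}d^pM_p$, where
$$T_0=-\partial_y^2-\pi^2(j-1)^2,\qquad M_1=-2i\varkappa\,\partial_s+\varkappa^2(1-2y)\gamma .$$
Each $M_p$ is a polynomial in $y,\gamma,\gamma',\gamma'',\partial_s$. It is homogeneous of degree $p$ if $\partial_s,\gamma,\gamma',\gamma''$ are given the degrees $1,1,2,3$.

We solve the equations $T_0v_p=-\sum_{p'=1}^pM_{p'}v_{p-p'}$ with Dirichlet conditions. Write $v_p=\alpha_p(s)\chi_{j-1}+v_p^\perp$, with $v_p^\perp$ orthogonal to $\chi_{j-1}$. The first equation is solvable because $Y_{j-1,j-1}=\frac12$. The $p$-th equation determines $v_p^\perp$. The next one is solvable if and only if
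$$2i\varkappa\,\alpha_p'=\Big\langle\chi_{j-1},\ \varkappa^2(1-2y)\gamma\,v_p^\perp+\sum_{p'=2}^{p+1}M_{p'}v_{p+1-p'}\Big\rangle .$$
For $p\ge1$ we integrate this with $\alpha_p(-\infty)=0$.

By induction, $v_p$ is bounded at infinity, while $v_p^\perp$ and all $s$-derivatives of $v_p$ are $O(\omega)$ there. This gives the outgoing property.

In case (S) the $v_p$ are holomorphic in a disc around $z$ slit vertically upwards. By induction and homogeneity, $v_p^\perp$ and $\alpha_p'$ have leading terms of orders $(s-z)^{-p}$ and $(s-z)^{-p-1}$. The coefficients of these terms are found by replacing $\gamma$ with $r/(s-z)$. Since $p\ge1$, integration produces no logarithm at leading order. Hence $v_p=(s-z)^{-p}(P_p+o(1))$, and the functions $\zeta^{-p}P_p$ solve the same recursion for $\gamma=r/\zeta$ and $\varkappa=\kappa$. Cauchy's estimates in sectors justify differentiation.

Apart from the exponential factor, $d^2Lw^N$ is the sum of the terms $d^{p+p'}M_{p'}v_p$ with $p\le N<p+p'$. Each term contains $\gamma$ or an $s$-derivative, and vanishes at $y=0,1$. The sum converges because $d\rho$ is small, and (4.5) follows. ∎

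## B Proof of Lemma 5.1

Choose $0<\delta<\min\{\eta_0,\ \eta_3-\eta_0,\ \pi/(16\mu)\}$ so that the lower bound on $|\Phi|$ holds in $\mathcal S=\{|t-\eta_0|\le\delta\}$. By (a1), (a2) there is $x_1$ such that $\sigma$ is holomorphic and $O(|x|^{-1-\varepsilon})$ in the part $|x|\ge x_1$ of $\mathcal S$. Put
$$\Xi_\xi(s)=\exp\Big(-\frac{B'\xi}{\cosh4\mu(s-i\eta_0)}\Big).$$
The hyperbolic cosine has positive real part in $\mathcal S$. So for large $B'$ we have in $\mathcal S$
$$|\Xi_\xi|\le1,\qquad|\Xi_\xi|\le e^{-2\delta\xi}\ \text{ if }|x|\le x_1,$$
$$|1-\Xi_\xi|\le\min\{2,\,C\xi e^{-4\mu|x|}\}\le C\xi^{1/2}e^{-2\mu|x|}.$$

Move the integral in the hypothesis to the line $t=\eta_0-\delta$. In the term containing $\Xi_\xi R_\xi$, move the parts $|x|\ge x_1$ further up to $t=\eta_0+\delta$. This shows that the term is $O(e^{-(\eta_0+\delta)\xi})$.

Put $f=\sigma\Phi$, $\hat f(\xi)=\int e^{i\xi s}f\,ds$ and $h_\xi=(1-\Xi_\xi)R_\xi/\Phi$. We have obtained
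$$\hat f(\xi)=-\int_{t=\eta_0-\delta/2}e^{i\xi s}f\,h_\xi\,ds+O(e^{-(\eta_0+\delta)\xi}).$$
The function $h_\xi$ is holomorphic in $\mathcal S$, where $|h_\xi|\le C\xi^{-1/2}e^{-\mu|x|}$. Therefore
$$h_\xi(s)=\int e^{i\xi'(s-i\eta_0)}\beta_\xi(\xi')\,d\xi',\qquad|\beta_\xi(\xi')|\le C\xi^{-1/2}e^{-\delta|\xi'|}.$$
For large $\xi$, the function $u(\xi)=e^{\eta_0\xi}|\hat f(\xi)|$ thus satisfies
$$u(\xi)\le Ce^{-\delta\xi}+C\xi^{-1/2}\int e^{-\delta|\xi'|}u(\xi+\xi')\,d\xi' .\tag{B.1}$$

Since $f$ is holomorphic and integrable below the line $t=\eta_0$, $u$ is bounded for $\xi\le0$ and grows subexponentially as $\xi\to+\infty$. Hence
$$u_\epsilon=\sup_{\xi\in\mathbb R}\frac{u(\xi)}{e^{-\delta\xi/2}+\epsilon e^{\delta\xi/2}}$$
is finite for every $\epsilon>0$. A shift of $\xi$ by $\xi'$ changes the denominator by a factor of at most $e^{\delta|\xi'|/2}$. So by (B.1) the quotient is at most $C+u_\epsilon/2$ for $\xi\ge\xi_0$, with $C$ and $\xi_0$ independent of $\epsilon$. For $\xi\le\xi_0$ it is bounded independently of $\epsilon$.

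It follows that $u_\epsilon\le C$, and letting $\epsilon\to0$ gives $u(\xi)\le Ce^{-\delta\xi/2}$. By Fourier inversion, $f$ extends holomorphically to $0<t<\eta_0+\delta/2$. Since $\Phi$ has no zero in $\mathcal S$, so does $\sigma=f/\Phi$. ∎
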